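# Sharp bounds for the sorting probability of Young diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sorting probability $\delta(P)$ measures the bias of the most balanced comparison in a random linear extension of a poset $P$. We prove that $\delta(P)\le Cw^{5/3}/\sqrt n$ for every skew Young diagram of size $n$ and width $w\ge2$, where $C$ is an absolute constant. Chan, Pak and Panova obtained the rate $n^{-1/2}$ for smooth diagrams with a fixed number of rows. We show that this rate is optimal, which disproves one of their conjectures. We also prove the bound $O(n^{-3/10})$ for all straight shapes other than chains, and a strong form of their conjecture on three-dimensional boxes.

## 1. Introduction

Recent work shows that a poset has an almost unbiased comparison as soon as some element is incomparable to many others. Much less is known about the size of the bias. For Young diagrams, polynomial bounds have come from asymptotic enumeration of tableaux, which requires restrictions on the shape. In this paper we replace enumeration by monotonicity and convexity, and determine the worst-case order of the bias for diagrams of any bounded width.

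### 1.1. Sorting probability

Let $L$ be a uniform random linear extension of a finite poset $P$. The *sorting probability* is
$$\delta(P):=\min_{x\ne y}\big|\mathbf P[L(x)<L(y)]-\mathbf P[L(y)<L(x)]\big|.$$
Chains have $\delta(P)=1$, and **in all bounds on $\delta(P)$ we assume that $P$ is not a chain**. We write $P_{\lambda/\mu}$ for the set of squares of a skew Young diagram, ordered coordinatewise. Our starting point is the main theorem of Chan, Pak and Panova.

**Theorem 1.1** ([CPP1, Thm 1.5]). *Fix $d\ge2$ and $\varepsilon>0$. Let $\lambda/\mu\vdash n$, where $\lambda$ has $d$ rows, $\lambda_d\ge\varepsilon n$, and $\lambda_i-\lambda_{i+1}\ge\varepsilon n$ for all $i<d$. Then $\delta(P_{\lambda/\mu})\le C_{d,\varepsilon}/\sqrt n$.*

### 1.2. Main results

We begin with straight shapes. Below, $C$ and $c$ are positive absolute constants.

**Theorem 1.2.** *Let $\lambda\vdash n$, and let $m$ be the length of its longest row or column. Then*
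$$\delta(P_\lambda)\le C\,\frac{(n/m)^{2/3}}{\sqrt n}\qquad\text{and}\qquad \delta(P_\lambda)\le \frac{C}{n^{3/10}}.$$

**Theorem 1.3** (Main theorem). *Let $\lambda/\mu\vdash n$ be any skew shape. Let $m$ be the largest number of its squares in one row or column, and let $w$ be the width of $P_{\lambda/\mu}$. Then*
$$\delta(P_{\lambda/\mu})\ \le\ C\,\frac{(n/m)^{5/3}}{\sqrt n}\ \le\ C\,\frac{w^{5/3}}{\sqrt n}.$$

A diagram with $d$ rows has $w\le d$. Thus the conditions involving $\varepsilon$ can be deleted from Theorem 1.1, and $C_{d,\varepsilon}$ can be replaced by $Cd^{5/3}$. The number of rows need not be bounded either: one row or column of length $\Omega(n)$ is enough for the rate $n^{-1/2}$.

It was suggested in [CPP1, §12.1] that this rate is not tight. In fact, it is.

**Theorem 1.4.** *Let $\lambda=(6a+3,a)$ and $n=7a+3$. Then $\delta(P_\lambda)\ge c/\sqrt n$ for all large $a$.*

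These shapes satisfy the assumptions of Theorem 1.1 with $\varepsilon=1/8$. They also have the form $(\lfloor 6N/7\rfloor,\lfloor N/7\rfloor)$, with $N=7a+4$. This disproves [CPP1, Conj. 12.1], which predicts the rate $N^{-5/4}$ for shapes with rows $\lfloor\alpha_iN\rfloor$.

The method extends to higher dimensions. A subset $S$ of a poset is *convex* if $x\prec y\prec z$ and $x,z\in S$ imply $y\in S$.

**Theorem 1.5.** *Let $Q$ be a poset with $d$ elements, and let $S\subset Q\times\mathbb Z$ be convex, with $|S|=n$. Then $\delta(S)\le C_d/\sqrt n$.*

**Theorem 1.6.** *For every finite poset $Q$ with $|Q|\ge2$, we have $\delta(Q\times[m])\le C_Q\,m^{-5/4}$.*

When $Q$ is a product of two chains, the weaker bound $O(1/m)$ is [CPP1, Conj. 12.3].

### 1.3. Prior work on sorting probability

The $\frac13$–$\frac23$ Conjecture asserts that $\delta(P)\le\frac13$. Linial [Lin] proved it for width two, and Olson and Sagan [OS] for skew diagrams. For general bounds see [KS, BFT, ACPP].

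Besides Theorem 1.1, the paper [CPP1] gives the rate $n^{-1/2}$ for straight shapes whose rows all have length at least $\varepsilon n$, and for dilations of a fixed skew shape along its rows. It also gives the bound $O(1-\lambda_1/n)$ for straight shapes. The case $Q=[2]$ of Theorem 1.6 is the main result of [CPP2].

Aires and Kahn [AK2, Thm 1.8] proved that $\delta(P)\to0$ for large convex subsets of $\mathbb N^k$ of bounded width. Aires [Air] then proved the Kahn–Saks Conjecture, which together with [AK2, Thms 1.7, 1.9] removes the restriction on the width. These theorems cover more posets than ours, but they state no rate.

### 1.4. Our work in context

As in [Lin] and [CPP1], we compare one element with the successive elements of a chain. We do so in the order polytope, where log-concavity is available, following [KL, AK1].

Our variance bound is a quantitative relative of the argument in [AK2, §4], where small fluctuations force a sequence of slopes to increase. Resampling a window and comparing boundary conditions are standard tools for line ensembles [CH]. The estimate for rectangles adapts a Cauchy–Schwarz argument of Vershik and Kerov [VK], cf. [PR].

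In Theorem 1.6, the idea of working near the maximum of the median gap comes from [CPP2]. We replace the exact formulas used there by bounds on powers of an operator via its numerical range, in the spirit of [DD].

### 1.5. Structure of the paper

Sections 2 and 3 contain background and three short lemmas. Section 4 states the two key lemmas, which are proved in Sections 5 and 6 and combined in Section 7. Theorems 1.4, 1.5 and 1.6 are proved in Sections 8, 9 and 10. We end with open problems and remarks.

## 2. Definitions, notation and background results

### 2.1. Standard conventions

The values of $C$ and $c$ may change from line to line. Subscripts indicate dependence on parameters. We write $[m]=\{1,\dots,m\}$, and $f(\lambda/\mu)$ for the number of standard Young tableaux of shape $\lambda/\mu$.

### 2.2. Skew diagrams

We use English notation and regard skew diagrams as finite convex subsets of $\mathbb Z^2$. This class is closed under transposition, which preserves the order, and under rotation by $180^\circ$, which reverses it. Neither operation changes $\delta$.

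In the notation of Theorem 1.3,
$$n\le wm.\tag{2.1}$$
Indeed, rooks on squares $(i,j),(i',j')$ with $i<i'$, $j<j'$ can be moved to $(i,j'),(i',j)$. Repeating this turns any non-attacking placement into an antichain. By König's theorem, the diagram is therefore covered by at most $w$ rows and columns.

### 2.3. The order polytope

Let $T$ be a uniform random order-preserving map $P\to[0,1]$. The relative order of its values is a uniform linear extension. Put $h(x):=\mathbb E\,T(x)$. When a chain $x_1\prec\dots\prec x_r$ is specified, we write
$$T_j:=T(x_j),\qquad T_0:=0,\qquad T_{r+1}:=1,\qquad h_j:=\mathbb E\,T_j .$$
For $y\in\Lambda\subseteq P$, define $\sigma_\Lambda(y)>0$ by
$$\sigma_\Lambda(y)^2:=\mathbb E\,\mathrm{Var}\big(T(y)\ \big|\ T(z),\,z\notin\Lambda\big).$$
This quantity can only decrease when $\Lambda$ shrinks.

For $\alpha,\beta:P\to\mathbb R$, let $U(\alpha,\beta)$ be the uniform measure on order-preserving maps $T$ with $\alpha\le T\le\beta$. We assume this set has positive volume.

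**Proposition 2.1.** *If $\alpha\le\alpha'$ and $\beta\le\beta'$, then $U(\alpha',\beta')$ stochastically dominates $U(\alpha,\beta)$.*

This is a case of the Holley–Preston inequality [Pre]: if $T$ and $T'$ lie in the supports of $U(\alpha,\beta)$ and $U(\alpha',\beta')$, then so do $\min(T,T')$ and $\max(T,T')$, respectively.

### 2.4. Log-concave distributions

By the Brunn–Minkowski inequality, every nondegenerate affine image of $T$ has a log-concave density. We write $\mathrm{sd}$ for standard deviation.

**Proposition 2.2** ([LV, Lemma 5.5], [KiS]).

1. *A log-concave density on $\mathbb R$ with standard deviation $\sigma$ is at most $1/\sigma$.*
2. *A log-concave density on $\mathbb R^2$ with mean zero and identity covariance is at most $Ce^{-c|\xi|}$ at each point $\xi$.*

By (1), a log-concave random variable $V\ge0$ satisfies $\mathrm{sd}(V)\le2\,\mathbb EV$.

## 3. Warmup

### 3.1. Diagrams without long rows or columns

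Here the pair of squares used in [CPP1, §3] is already good enough.

**Lemma 3.1.** *In the notation of Theorem 1.2, $\delta(P_\lambda)\le m/n$.*

*Proof.* The difference of the probabilities of the two orders of $(1,2)$ and $(2,1)$ is $\big(f(\lambda/(2))-f(\lambda/(1,1))\big)/f(\lambda)$. This is the normalized character of a transposition. By Frobenius' formula [Mac, §I.7], it equals
$$\binom n2^{-1}\bigg[\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda'_j}2\bigg].$$
Both sums lie in $[0,n(m-1)/2]$, so $\delta(P_\lambda)\le(m-1)/(n-1)\le m/n$. ∎

### 3.2. Comparing an element with a chain

**Lemma 3.2.** *Let $X,Y\ge0$, where $X$ has a log-concave density and $\mathbb EY<\mathbb EX/64$. Then $\mathbf P[X\le Y]<1/2$.*

*Proof.* Scale so that $\mathbb EX=1$. Then $\mathbf P[X\le1/16]\le1/4$. This follows from Proposition 2.2(1) if $\mathrm{sd}(X)\ge1/4$, and from Chebyshev's inequality otherwise. Markov's inequality gives $\mathbf P[Y\ge1/16]<1/4$. ∎

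**Lemma 3.3.** *Let $x_1\prec\dots\prec x_r$ be a nonempty chain in $P$, let $0\le j\le r$, and let $y\in\Lambda$, where $\Lambda$ contains neither $x_j$ nor $x_{j+1}$. Then*
$$\mathbf P[T_j<T(y)<T_{j+1}]\le C\,\frac{h_{j+1}-h_j}{\sigma_\Lambda(y)}.\tag{3.1}$$
*If also $\mathbf P[T_j<T(y)]\ge\frac12\ge\mathbf P[T_{j+1}<T(y)]$, then $\delta(P)$ is at most twice this bound.*

*Proof.* Put $X=T(y)-T_j$ and $V=T_{j+1}-T_j$. Then $\mathrm{sd}(X)\ge\sigma_\Lambda(y)$. Let $\xi\in\mathbb R^2$ be an affine image of $(X,V)$ with mean zero, identity covariance, and $\xi_1=(X-\mathbb EX)/\mathrm{sd}(X)$. We have
$$V\le \mathbb EV+\mathrm{sd}(V)|\xi|\le2(1+|\xi|)\,\mathbb EV.$$
If $0<X<V$ and $l-1\le|\xi|<l$, then $\xi_1$ lies in a fixed interval of length $4l\,\mathbb EV/\mathrm{sd}(X)$. By Proposition 2.2(2), this event has probability at most $Cl^2e^{-cl}\,\mathbb EV/\mathrm{sd}(X)$. Summing over $l\ge1$ gives (3.1).

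For the last claim, both probabilities are within (3.1) of $1/2$, and at least one of $j,j+1$ indexes an element of the chain. ∎

## 4. Proof outline

Lemma 3.3 calls for a chain with small gaps, the *ruler*, and an element with large fluctuations, the *probe*. In the following lemmas, $S$ is a skew diagram with $n$ squares.

**Lemma 4.1** (Ruler lemma). *There is an absolute constant $C_0\ge100$ with the following property. Let $x_1\prec\dots\prec x_m$ be a row of $S$ with $m\ge C_0\sqrt n$, and let $a=\lceil m/1000\rceil$. Then $h_a<1/256$, $\,1-h_{m+1-a}<1/256$, and*
$$h_{j+1}-h_j\le Cn/m^2\qquad\text{for } a\le j\le m-a.$$
*For the top or bottom row of $S$, the last bound improves to $C/m$.*

**Lemma 4.2** (Probe lemma). *There is a set $\Lambda$, equal to the top row or the rightmost column of $S$, and a square $y\in\Lambda$, such that*
$$\tfrac14\le h(y)\le\tfrac34\qquad\text{and}\qquad\sigma_\Lambda(y)\ge c\,|\Lambda|^{-1/3}n^{-1/6}.$$

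Both lemmas rest on the fact that $h$ is nearly linear along a row, which we prove by comparison with a rectangle. Along the top row $h$ is also convex, and its curvature measures the pressure from the rest of the diagram. We find a window where the curvature is small. The middle entry of that window fluctuates like an order statistic of independent uniform variables.

## 5. Expected entries along a row

### 5.1. Initial chains

Call a chain $\Lambda=\{x_1\prec\dots\prec x_r\}$ *initial* if it is a lower order ideal of the poset. The top row of a skew diagram is an example. Put $s_j:=h_j-h_{j-1}$.

**Lemma 5.1.** *For an initial chain, $s_1\le\dots\le s_{r+1}$ and $\sigma_\Lambda(x_j)\ge s_j/2$. In particular, $h_j\le j/(r+1)$.*

*Proof.* Given all other entries, $T_j-T_{j-1}$ is uniform on an interval $[0,\ell]$, where $\ell\le T_{j+1}-T_{j-1}$. Hence $2s_j=\mathbb E\ell\le s_j+s_{j+1}$, and $\sigma_\Lambda(x_j)^2\ge\mathbb E\ell^2/12\ge s_j^2/3$. ∎

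### 5.2. Rectangles

**Lemma 5.2.** *Along the top row of the rectangle $R$ with $d$ rows and $M=k-1$ columns, we have $h_j\ge j/k-2\sqrt{d/k}$.*

*Proof.* Let $F(\nu)=f(\nu)/|\nu|!$ be the volume of the order polytope of a shape $\nu$. The partition $\gamma(t)=\{x:T(x)\le t\}$ has law
$$\pi_t(\gamma)=F(\gamma)F(R/\gamma)\,t^{|\gamma|}(1-t)^{dM-|\gamma|}/F(R).$$
Put $N(t)=\mathbb E\gamma_1(t)=\sum_{j=1}^M\mathbf P[T_j\le t]$. For $\gamma_1<M$, let $\gamma^+$ be $\gamma$ with a square added to the first row. Adding the densities of the $T_j$ gives
$$N'(t)=\sum_{\gamma_1<M}F(\gamma)F(R/\gamma^+)\,t^{|\gamma|}(1-t)^{dM-|\gamma|-1}/F(R).$$
With $g_i=\gamma_i+d-i$ and $\Delta=\prod_{i<i'}(g_i-g_{i'})$, the hook-length formula reads
$$F(\gamma)=\frac{\Delta}{\prod_i g_i!},\qquad F(R/\gamma)=\frac{\Delta}{\prod_i(M+d-1-g_i)!}.$$
Therefore, by the Cauchy–Schwarz and Jensen inequalities,
$$N'=\sum_{\gamma_1<M}\sqrt{\pi_t(\gamma)\,\pi_t(\gamma^+)\,\frac{(\gamma_1+d)(M-\gamma_1)}{t(1-t)}}\ \le\ \sqrt{\frac{(N+d)(M-N)}{t(1-t)}}.$$
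For $\varphi=(N+d)/(M+d)$, this says that $\arcsin\sqrt{\varphi(t)}-\arcsin\sqrt t$ is nonincreasing. Its value at $0$ is $\arctan\sqrt{d/M}$. Since $\sin^2$ is increasing and $1$-Lipschitz on $[0,\pi/2]$, we get $N/M\le\varphi\le t+\sqrt{d/M}$. Integration over $t$ yields
$$\sum_{j=1}^M h_j\ge M/2-\sqrt{dM}.\tag{5.1}$$

By Lemma 5.1, the sequence $j/k-h_j$ is concave. It vanishes at $j=0$ and $j=k$, so its sum is at least $k/2$ times its maximum. By (5.1), the sum is at most $\sqrt{dM}$. ∎

### 5.3. General rows

Let $x_1\prec\dots\prec x_r$ be any row of $S$. Denote by $D_j^\downarrow$ and $D_j^\uparrow$ the numbers of squares weakly below and weakly above $x_j$ in its column. By convexity, $S$ contains a $D_j^\downarrow\times j$ rectangle and a $D_j^\uparrow\times(r+1-j)$ rectangle. Thus
$$D_j^\downarrow\le n/j,\qquad D_j^\uparrow\le n/(r+1-j).\tag{5.2}$$

**Lemma 5.3.** *Let $0\le a<j<b\le r+1$ and $k=b-a$. If $D_i^\downarrow\le D$ for all $a<i<b$, then*
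$$\frac{h_j-h_a}{h_b-h_a}\ge\frac{j-a}k-2\sqrt{D/k}.$$
*If $D_i^\uparrow\le D$ for all $a<i<b$, then the left side is at most $\frac{j-a}k+2\sqrt{D/k}$.*

*Proof.* Let $\nu$ consist of $x_{a+1},\dots,x_{b-1}$ and the squares below them in their columns. By convexity, $\nu$ is a lower ideal of a rectangle $R$ with $\lfloor D\rfloor$ rows and $k-1$ columns.

Condition on the entries outside $\nu$. The entries of $\nu$ then have a law $U(\alpha,\beta)$, where $\alpha(x)$ is the largest outside entry preceding $x$ (or $0$), and $\beta(x)$ is the smallest one succeeding $x$ (or $1$). If $a>0$, all of $\nu$ succeeds $x_a$. An outside square succeeding a square of $\nu$ can exist only if $b\le r$, and it then weakly succeeds $x_b$. Hence $\alpha\ge T_a$ and $\beta\ge T_b$.

By Proposition 2.1, the conditional law dominates the uniform law on order-preserving maps $\nu\to[T_a,T_b]$. That law dominates the restriction to $\nu$ of a uniform order-preserving map $R\to[T_a,T_b]$, because the entries of $R\setminus\nu$ impose only upper bounds on $\nu$. By Lemma 5.2, the conditional mean of $T_j-T_a$ is at least
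$$(T_b-T_a)\Big(\frac{j-a}k-2\sqrt{D/k}\Big).$$
Take expectations. The second claim follows by rotation. ∎

**Corollary 5.4.** *If $D\ge1$ and both assumptions of Lemma 5.3 hold, then $h_{j+1}-h_j\le CD/(b-a)$ for all $a\le j<b$.*

*Proof.* Call $(h_{b'}-h_{a'})/(b'-a')$ the *slope* of $[a',b']$. Split a subinterval of length $k\ge2$ into parts of lengths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. By Lemma 5.3, passing to either part multiplies the slope by at most $1+6\sqrt{D/k}$.

Start with $[a,b]$, always keep the part containing $[j,j+1]$, and stop when the length is at most $D$. The lengths decrease geometrically, so the product of the factors is at most $C$. The final interval has slope at most $C/(b-a)$ and length at most $D$. ∎

### 5.4. Proof of Lemma 4.1

Apply the upper bound of Lemma 5.3 to $[0,\lceil m/2\rceil]$. By (5.2) we can take $D=2n/m$. Since $m\ge C_0\sqrt n$ forces $m\ge C_0^2$, we obtain
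$$h_a\le 2a/m+4\sqrt n/m<1/256$$
for large $C_0$. Rotation gives the bound on $1-h_{m+1-a}$.

On $[a,m+1-a]$, Corollary 5.4 applies with $D=n/a$, and gives the bound $Cn/m^2$. For the top row, Lemma 5.1 gives $h_{j+1}-h_j\le(1-h_j)/(m+1-j)\le1/a$. The bottom row is symmetric. ∎

## 6. Fluctuations along the boundary

### 6.1. A window of nearly constant speed

For an initial chain $\Lambda=\{x_1\prec\dots\prec x_r\}$, define the *speeds* $v_j:=1/s_j$. They are nonincreasing by Lemma 5.1.

**Lemma 6.1.** *Let $0\le p<p+2K\le r+1$ and $0<\Theta\le v$. Suppose that $v\le v_j\le v+\Theta$ for all $p<j\le p+2K$. Then*
$$1/\sigma_\Lambda(x_{p+K})\le C\big(\Theta+v/\sqrt K\big).$$

*Proof.* Put $W=T_{p+2K}-T_p$ and $Z=(T_{p+K}-T_p)/W$. Condition on all entries other than $T_{p+1},\dots,T_{p+2K-1}$.

Rescale $[T_p,T_{p+2K}]$ to $[0,1]$. Write the $K-1$ free entries before $Z=z$ as $zu_i$, and the $K-1$ after it as $z+(1-z)u'_i$, where $u_i,u_i'\in[0,1]$. All these entries are nondecreasing in $z$, and the elements outside $\Lambda$ impose only upper bounds on them. So the conditional density of $Z$ has the form
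$$\psi(z)=z^{K-1}(1-z)^{K-1}g(z),\qquad g\text{ nonincreasing}.$$
Let $\frac12-\xi$ and $\tau$ be its mean and standard deviation. Then $\xi\ge0$, and
$$z(1-z)\psi(z)=g(z)\int_0^zK(1-2u)\,u^{K-1}(1-u)^{K-1}du\le K\int_0^1(1-2u)_+\,\psi(u)\,du\le2K(\xi+\tau).$$

We claim that
$$\tau\ge c/(\sqrt K+K\xi)\qquad\text{whenever }\xi\le1/3.\tag{6.1}$$
We may assume $\tau\le\min(1/32,K^{-1/2})$. By Chebyshev's inequality, the interval of radius $2\tau$ around the mean has mass at least $3/4$. On this interval $z(1-z)\ge1/20$. Hence $3/4\le4\tau\cdot40K(\xi+K^{-1/2})$, which proves (6.1).

Now average over the conditioning. Let $A=h_{p+K}-h_p$ and $B=h_{p+2K}-h_{p+K}$. Then $1\le B/A\le1+\Theta/v\le2$ and $\mathbb EW=A+B\ge K/v$. Moreover,
$$\bar\xi:=\frac{\mathbb E[W\xi]}{\mathbb EW}=\frac{B-A}{2(A+B)}\le\min\Big\{\frac16,\frac{\Theta}{4v}\Big\}.$$
Markov's inequality gives $\mathbb E[W;\,\xi\le2\bar\xi]\ge\mathbb EW/2$. By (6.1),
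$$\sigma_\Lambda(x_{p+K})\ge\mathbb E[W\tau]\ge\frac K{2v}\cdot\frac c{\sqrt K+K\Theta/v},$$
as required. ∎

### 6.2. Proof of Lemma 4.2

The last square $z$ of the top row is also the top square of the rightmost column. The reflection $(i,j)\mapsto(-j,-i)$ exchanges the roles of these two lines and replaces $T$ by $1-T$. We may therefore assume $h(z)\ge1/2$, and take $\Lambda=\{x_1\prec\dots\prec x_r\}$ to be the top row. Let
$$J:=\{j\in[r]:\ h_j\ge1/4,\ h_{j-1}<1/2\}.$$
This is an interval with $\sum_{j\in J}s_j\ge1/4$. For $j\in J$, convexity gives $h_j\le3/4$ and $v_j\le j/h_j\le4r$.

*Step 1. The speeds $v_j$, $j\in J$, lie in an interval of length $V=C_1\sqrt n$, for an absolute constant $C_1\ge1$.*

This is clear if $r\le112\sqrt n$. Otherwise, put
$$a=\lfloor r/8\rfloor,\qquad k=r+1-a,\qquad \eta=7\sqrt n/r\le1/16,\qquad \bar s=(1-h_a)/k\ge1/(r+1).$$
The function $u(j)=h_a+(j-a)\bar s-h_j$ is concave on $[a,r+1]$ and vanishes at both ends. Lemma 5.3 with $D=8n/r$ gives $0\le u\le\eta k\bar s$.

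Let $j\in J$. From $h_j\le j/(r+1)$ we get $j-a\ge k/8$. From $1/2>h_{j-1}\ge(j-1-a)/k-\eta$ we get $r+2-j\ge k/8$. Concavity now yields
$$|s_j-\bar s|=|u(j)-u(j-1)|\le8\eta\bar s.$$
Thus $|v_j-1/\bar s|\le16\eta(r+1)\le C\sqrt n$.

*Step 2. Choosing the window.*

Put $\Theta=(rV)^{1/3}$. Since $r\le n\le V^2$, we have $\Theta\le V$. Split $J$ into at most $2V/\Theta$ intervals, on each of which the speed varies by at most $\Theta$. One of them, say $I=\{p+1,\dots,p+l\}$, has $\sum_{j\in I}s_j\ge\Theta/(8V)$. Let $v$ be the smallest speed on $I$. Then $l/v\ge\Theta/(8V)$, so
$$v/\sqrt l\le\sqrt{8vV/\Theta}\le\sqrt{32\,rV/\Theta}<6\Theta.$$
If $v\le6\Theta$, apply Lemma 5.1 to a square with speed $v$. Otherwise $l\ge2$, and we apply Lemma 6.1 with $K=\lfloor l/2\rfloor$. In both cases we find $j\in J$ with
$$1/\sigma_\Lambda(x_j)\le C\Theta\le Cr^{1/3}n^{1/6}.$$
Take $y=x_j$. ∎

## 7. The case of Young diagrams

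### 7.1. Proof of Theorem 1.3

By (2.1), it suffices to prove the first inequality. If $m<C_0\sqrt n$, then $(n/m)^{5/3}/\sqrt n\ge C_0^{-5/3}$ and there is nothing to prove. Assume $m\ge C_0\sqrt n$.

After a transposition, some row $x_1\prec\dots\prec x_m$ has length $m$. The diagram has another nonempty row, so after a rotation our row is not the top one. Take $a$ from Lemma 4.1, and $\Lambda,y$ from Lemma 4.2. The set $\Lambda$ meets our row in at most the square $x_m$. Since $a\ge2$, it avoids $x_a,\dots,x_{m+1-a}$.

Apply Lemma 3.2 to the pairs $(T(y),T_a)$ and $(1-T(y),1-T_{m+1-a})$. This gives
$$\mathbf P[T_a<T(y)]>\tfrac12>\mathbf P[T_{m+1-a}<T(y)].$$
So the second part of Lemma 3.3 applies for some $a\le j\le m-a$. We conclude that
$$\delta(P_{\lambda/\mu})\le C\cdot\frac n{m^2}\cdot m^{1/3}n^{1/6}=C\,\frac{(n/m)^{5/3}}{\sqrt n}.\qquad∎$$

### 7.2. Proof of Theorem 1.2

If $m<C_0\sqrt n$, both bounds follow from Lemma 3.1. Otherwise repeat the previous proof, using the first row of $\lambda$ or $\lambda'$ as the ruler. After the rotation it is the bottom row, so Lemma 4.1 bounds its gaps by $C/m$. Thus $\delta(P_\lambda)\le Cn^{1/6}m^{-2/3}$, which is the first bound.

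For the second bound, use the first when $m\ge n^{7/10}$, and Lemma 3.1 when $m<n^{7/10}$. ∎

## 8. The lower bound

We prove Theorem 1.4. The idea is that the curve of balanced comparisons stays away from all lattice points.

### 8.1. Setup

Let $\lambda=(6a+3,a)\vdash n$, and let $Y_k$ be the number of entries $\le k$ in the second row of $L$. We have $L(2,i)<L(1,j)$ if and only if $Y_{i+j-1}\ge i$. If the theorem fails, there is a sequence of triples $(a,k,i)$ with $a\to\infty$ and
$$\sqrt n\,\big|\mathbf P[Y_k\ge i]-\tfrac12\big|\to0.\tag{8.1}$$
Put $l=n-k$. Passing to a subsequence, we may assume that $k$ is constant, or $l$ is constant, or both tend to infinity.

By the determinant formula for $f(\lambda/\mu)$ [Sta, Cor. 7.16.3], for $0\le i\le k/2$ we have
$$\mathbf P[Y_k=i]=\frac{f(k-i,i)}{f(\lambda)}\left[\binom l{a-i}-\binom l{a-k-1+i}\right].\tag{8.2}$$
This is proportional to $\omega(i)+\omega(k+1-i)$, where
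$$\omega(i):=(k+1-2i)\binom{k+1}i\binom l{a-i}.$$
The product of the two binomials is proportional to a hypergeometric law with $k+1$ draws and mean at most $(k+1)/7$. By Hoeffding's inequality [Hoe], that law gives mass at most $e^{-ck}$ to $i>k/2$. Hence, up to an error $O(e^{-ck})$ in total variation, the law of $Y_k$ is proportional to the log-concave sequence $\omega(i)$, $i\le k/2$.

### 8.2. The two ends

Put $p=1/7$ and $q=6/7$. For constant $k$, (8.2) converges to
$$f(k-i,i)\,(pq)^i\,\frac{q^{k+1-2i}-p^{k+1-2i}}{q-p}\ \in\ \mathbb Z[1/7].$$
For constant $l$, the form of $\omega$ shows that $a-Y_k$ converges to the binomial law with parameters $(l,1/7)$. In both cases every limit point of $\mathbf P[Y_k\ge i]$ lies in $\mathbb Z[1/7]$. This ring does not contain $1/2$, contrary to (8.1).

### 8.3. The bulk

Now let $k,l\to\infty$, and put
$$t=\frac kn,\qquad\sigma^2=\frac{6kl}{49n},\qquad u=i-\frac k7,\qquad u_0=\frac{17t-2}{35},\qquad\kappa=\frac57(1-2t).$$
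Note that $\sigma^2$ has the order of $\min(k,l)$. Using $7a=k+l-3$, we find
$$\frac{\omega(i)}{\omega(i-1)}=\frac{\big(1+\frac{14-7u}{6k}\big)\big(1+\frac{4-7u}l\big)}{\big(1+\frac{7u}k\big)\big(1+\frac{3+7u}{6l}\big)}\Big(1-\frac{14}{5k+21-14u}\Big).$$
For $|u|\le2\sigma^{11/10}$, the logarithm of this ratio equals
$$-\frac{49u}6\Big(\frac1k+\frac1l\Big)-\frac7{15k}+\frac7{2l}+\frac{35\cdot49\,u^2}{72}\Big(\frac1{k^2}-\frac1{l^2}\Big)\ =\ -\frac{u-u_0}{\sigma^2}+\frac{\kappa u^2}{2\sigma^4},$$
up to an error $O\big((1+|u|)\sigma^{-4}+|u|^3\sigma^{-6}\big)$. Put $x=(u-u_0+\frac12)/\sigma$. Summing and exponentiating, we see that for $|x|\le\sigma^{1/10}$ the weight $\omega(i)$ is proportional to
$$e^{-x^2/2}\Big(1+\frac{\kappa x^3}{6\sigma}+O\Big(\frac{1+x^6}{\sigma^2}\Big)\Big).$$
By log-concavity, the remaining weights have relative mass $O(\sigma^{-2})$. The midpoint rule now gives, uniformly in $i$,
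$$\mathbf P[Y_k\ge i]=\frac1{\sqrt{2\pi}}\int_{(u-u_0)/\sigma}^\infty\Big(1+\frac{\kappa x^3}{6\sigma}\Big)e^{-x^2/2}dx+O(\sigma^{-2}).$$

By (8.1), the lower limit of integration tends to zero. Since $\int_0^\infty x^3e^{-x^2/2}dx=2$, we obtain
$$\sqrt{2\pi}\,\sigma\big(\mathbf P[Y_k\ge i]-\tfrac12\big)=\kappa/3-(1+o(1))(u-u_0)+o(1).$$
As $\sigma\le\sqrt n$, (8.1) forces $u-u_0-\kappa/3\to0$. But $7u$ is an integer, while
$$7\Big(u_0+\frac\kappa3\Big)=\frac{19+t}{15}\in\Big[\frac{19}{15},\frac43\Big].$$
This contradiction proves Theorem 1.4. ∎

## 9. The case of higher-dimensional diagrams

Let $S\subset Q\times\mathbb Z$ be finite and convex. Its *rows* are its nonempty intersections with the sets $\{q\}\times\mathbb Z$. In this section and the next, constants may depend on $d=|Q|$.

### 9.1. A substitute for the hook-length formula

**Lemma 9.1.** *Let $Q'$ be a poset with at most $d$ elements and a least element $q_0$. Along the row $q_0$ of $Q'\times[M]$, we have $h_j\ge j/(M+1)-C/\sqrt{M+1}$.*

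*Proof.* As in Lemma 5.2, it suffices to show that $\sum_{j=1}^Mh_j\ge M/2-C\sqrt M$. List $Q'$ as $q_0,q_1,\dots$ along a linear extension. For $u>0$, confine the entries of row $q_i$ to the interval $[0,1]-(d-i)u$ instead of $[0,1]$. By Proposition 2.1, this can only lower the means.

The new law is that of independent shifted rows of uniform order statistics, conditioned on the event $E$ that the whole array is order-preserving. This event holds if, in every row, the $j$-th order statistic is within $u/2$ of $j/M$ for all $j$. By the Dvoretzky–Kiefer–Wolfowitz inequality, this fails with probability at most $Ce^{-Mu^2/2}$.

Choose $u=C/\sqrt M$ so that $\mathbf P[E]\ge1/2$. The sum of a row has variance $M/12$, so conditioning on $E$ changes its mean by at most $\sqrt M$. The conditional mean of the sum of row $q_0$ is thus at least $M/2-duM-\sqrt M$. ∎

Consider any row $x_1\prec\dots\prec x_r$ of $S$, lying over $q\in Q$. In the proof of Lemma 5.3, let $R$ be the product of $\{q':q'\succeq q\}$ with the columns of $x_{a+1},\dots,x_{b-1}$, and let $\nu=R\cap S$. Convexity again shows that $\nu$ is a lower ideal of $R$, and that $\alpha\ge T_a$ and $\beta\ge T_b$.

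Using Lemma 9.1 in place of Lemma 5.2, and order reversal in place of rotation, we obtain both bounds of Lemma 5.3 with $D=C$. Consequently,
$$h_{j+1}-h_j\le\frac Cr\quad(0\le j\le r),\qquad\Big|h_j-\frac j{r+1}\Big|\le\frac{C\sqrt{\min(j,r+1-j)}}r.\tag{9.1}$$
The first bound is Corollary 5.4. For the second, assume by symmetry that $1\le j\le(r+1)/2$, and put $k_i=\min(2^ij,r+1)$. By Lemma 5.3 and the first bound, the slopes of $[0,k_i]$ and $[0,k_{i+1}]$ differ by at most $C/(r\sqrt{2^ij})$. Summing over $i$ gives $|h_j/j-1/(r+1)|\le C/(r\sqrt j)$.

### 9.2. The probe

**Lemma 9.2.** *Let a row $\Lambda=\{x_1\prec\dots\prec x_r\}$ of $S$ be an initial chain. Then $\sigma_\Lambda(x_1)\ge1/(2dr+2)$. For fixed $\varepsilon>0$ and large $r$, we also have $\sigma_\Lambda(x_j)\ge c_\varepsilon/\sqrt r$ whenever $\varepsilon r\le j\le(1-\varepsilon)r$.*

*Proof.* By convexity, the upper ideal generated by $x_1$ uses only the columns of $\Lambda$, so it has $N\le dr$ elements. The other entries impose only lower bounds on it. By Proposition 2.1, $h_1\ge1/(N+1)$, and Lemma 5.1 gives the first claim.

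The concave sequence $i/(r+1)-h_i$ lies between $0$ and $C/\sqrt r$. Hence $v_i=r+O_\varepsilon(\sqrt r)$ for $\varepsilon r/2\le i\le(1-\varepsilon/2)r$. Apply Lemma 6.1 with $K=\lfloor\varepsilon r/2\rfloor$ and $\Theta=C_\varepsilon\sqrt r$. ∎

### 9.3. Proof of Theorem 1.5

Take a longest row as the ruler. By (9.1), all its gaps are at most $C/n$, including the two at the ends.

The elements of $Q$ indexing rows form a poset with at least two elements. It has a minimal or maximal element that does not index the ruler. After reversing the order if necessary, the corresponding row $\Lambda$ is an initial chain. Lemma 9.2 gives $y\in\Lambda$ with $\sigma_\Lambda(y)\ge c/\sqrt n$: use its first claim if $\Lambda$ has bounded length, and its second otherwise.

Along the ruler, $\mathbf P[T_j<T(y)]$ decreases from $1$ to $0$. Lemma 3.3 completes the proof. ∎

## 10. The case of products with a chain

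Let $P=Q\times[m]$ and $n=dm$, with $m$ large. If $Q$ is an antichain, then $\delta(P)=0$ by symmetry. Otherwise fix $q\prec q'$ with $q'$ maximal, and for $k\ge0$ put
$$p(b,k):=\mathbf P[L(q,b+k)<L(q',b)].$$
We set $p(b,k)=0$ when $b+k>m$. Note that $p(b,0)=1$.

**Lemma 10.1.** *Fix $\varepsilon>0$. For $\varepsilon m\le b\le(1-\varepsilon)m$ and all $k\ge0$,*
$$0\le p(b,k)-p(b,k+1)\le C_\varepsilon m^{-1/2},\tag{10.1}$$
$$|p(b+1,k)-2p(b,k)+p(b-1,k)|\le C_\varepsilon m^{-2}.\tag{10.2}$$

The bound (10.1) follows from (3.1), (9.1) and the order dual of Lemma 9.2, with probe $(q',b)$. To prove (10.2), we pass to lattice walks.

### 10.1. Linear extensions as walks in a cone

Consider the walk on $\mathbb Z^Q/\mathbb Z\mathbf 1$ that starts at $0$ and takes a uniformly chosen unit step $e_s$, $s\in Q$. Kill it when it leaves the set $\mathcal C$ of weakly order-reversing vectors. Linear extensions of $P$ correspond to surviving walks that are at $0$ at time $n$. Let $Z$ be the probability of this event.

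For $z\in\mathcal C$, let $f_N(z)$ be the probability of a surviving walk from $0$ to $z$ in $N$ steps. Let $g_N(z)$ be the same from $z$ to $0$. Both vanish outside $\mathcal C$.

**Theorem 10.2** (Denisov–Wachtel [DW, Thm 1, Cors 2, 3]). *Let $X_N$ be a lattice walk in $\mathbb R^e$ with bounded steps, mean zero and identity covariance. Let $\tau$ be its exit time from an open convex cone $\mathcal K\ne\mathbb R^e$. Suppose that from $X_0\in\mathcal K$ it can reach, without leaving $\mathcal K$, arbitrarily distant points $y$ with $\mathrm{dist}(y,\partial\mathcal K)\ge c|y|$. Then $\mathbf P[\tau>N]\sim c_1N^{-\alpha}$, and*
$$N^{\alpha+e/2}\,\mathbf P[X_N=y,\ \tau>N]=c_2\,H(y/\sqrt N)\exp(-|y|^2/2N)+o(1),$$
*uniformly over $y\in\mathcal K$ with $\mathbf P[X_N=y]>0$. Here $c_1,c_2>0$. The exponent $\alpha>0$ and the positive harmonic function $H$, which has polynomial growth, depend only on $\mathcal K$.*

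We take $e=d-1$, and let $\mathcal K\subset\mathbb R^Q/\mathbb R\mathbf 1$ be the cone of strictly order-reversing vectors. The covariance of our walk is a multiple of the identity. For a small $X_0\in\mathcal K$, a lattice point $z$ lies in $\mathcal C$ exactly when $X_0+z\in\mathcal K$. Both the walk and its reversal can reach every point of $\mathcal C$ without being killed. So the theorem applies to both, with the same $\alpha$.

Put $\beta=\alpha+e/4$. Then
$$\|f_N\|_2,\ \|g_N\|_2\le CN^{-\beta},\qquad Z\ge cn^{-2\beta}.\tag{10.3}$$
The upper bounds follow from $\|f\|_2^2\le\|f\|_1\|f\|_\infty$. For the lower bound, write $Z=\sum_zf_N(z)g_{n-N}(z)$ with $N=\lfloor n/2\rfloor$, and fix a closed ball $B\subset\mathcal K$. At least $cn^{e/2}$ lattice points of $\sqrt nB$ have coordinate sum congruent to $N$ modulo $d$. Each is reachable by both unrestricted walks, and contributes at least $cn^{-2\alpha-e}$.

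### 10.2. Smoothness in time

We have $f_N=A^Nf_0$ and $g_N=(A^*)^Ng_0$, where $A$ is the compression to $\ell^2(\mathcal C)$ of the convolution with symbol
$$\phi(\theta)=\frac1d\sum_{s\in Q}\exp(\mathrm i\theta_s),\qquad\sum_s\theta_s\equiv0\pmod{2\pi}.$$
By Plancherel's theorem, the numerical range $\{\langle Af,f\rangle:\|f\|_2=1\}$ lies in the convex hull of the values of $\phi$.

Equality $|\phi|=1$ holds only when all $\exp(\mathrm i\theta_s)$ equal the same $d$-th root of unity $\zeta_0$. At a small displacement $\eta$ from such a point we have $\sum_s\eta_s=0$, so
$$\phi=\zeta_0\big(1-|\eta|^2/2d+O(|\eta|^3)\big).$$
Hence the numerical range lies in the convex hull $\Omega$ of the $d$-th roots of unity and a disc $|\zeta|\le\rho$, for some $\rho<1$. This set meets the unit circle only at the roots of unity, and does so nontangentially. Thus $|1-\zeta^d|\le C(1-|\zeta|)$ on $\Omega$.

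The Crouzeix–Palencia theorem [CrP] states that the norm of a polynomial in a bounded Hilbert space operator is at most $1+\sqrt2$ times the supremum of its modulus on the numerical range. It gives
$$\|(A^d-1)^iA^N\|\le CN^{-i}\qquad(i\le3).$$
Write $\nabla f_N=f_{N+d}-f_N$. Since $f_N=A^{\lceil N/2\rceil}f_{\lfloor N/2\rfloor}$, (10.3) yields $\|\nabla^if_N\|_2\le CN^{-i-\beta}$. By telescoping, $\sup_{N\ge N_0}|\nabla^if_N|\le\sum_{N\ge N_0}|\nabla^{i+1}f_N|$ pointwise. Therefore
$$\Big\|\sup_{N\ge N_0}|\nabla^if_N|\Big\|_2\le CN_0^{-i-\beta}\qquad(i=0,1,2).\tag{10.4}$$
The same holds for $g_N$.

### 10.3. Proof of Lemma 10.1

It remains to prove (10.2). The elements preceding $(q',b)$ in $L$ form an ideal with row lengths $z+(b-1)\mathbf 1$, where $z\in\mathbb Z^Q$ and $z_{q'}=0$. Hence
$$p(b,k)=\frac1{dZ}\sum_{z:\ z_{q'}=0,\ z_q>k}f_N(z)\,g_{n-1-N}(z+e_{q'}),\qquad N=d(b-1)+\sum_sz_s,$$
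where terms with $N\notin[0,n-1]$ are zero.

In a term with $\|z\|_\infty>\varepsilon m/2$, the counts of two types of steps differ by more than $\varepsilon m/2$ at some time. By Hoeffding's inequality and (10.3), the total of these terms is exponentially small in $m$.

In the other terms, both time indices are at least $\varepsilon m/2$. Increasing $b$ by one shifts them by $d$ and $-d$. The discrete product rule, the Cauchy–Schwarz inequality and (10.4) bound the second difference of their sum by
$$\frac{C_\varepsilon}Z\sum_{i=0}^2m^{-i-\beta}\,m^{-(2-i)-\beta}\le C_\varepsilon m^{-2}.\qquad∎$$

### 10.4. Proof of Theorem 1.6

By (10.1) with $\varepsilon=1/4$, there is $c_0>0$ such that $p(\lfloor m/2\rfloor,k_0)\ge1/2$ for $k_0=\lfloor c_0\sqrt m\rfloor$.

Now let $\varepsilon$ be small, and put $b_1=\lceil\varepsilon m\rceil$ and $b_2=\lfloor(1-\varepsilon)m\rfloor$. For $b\in\{b_1,b_2\}$ we have $p(b,k_0)=\mathbf P[X<Y]$, where
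$$X=T(q,b+k_0)-T(q,b)\ge0,\qquad Y=T(q',b)-T(q,b)\ge0.$$
By (9.1), $\sqrt m\,\mathbb EX=c_0+O(\sqrt\varepsilon)+o(1)$ and $\sqrt m\,\mathbb EY=O(\sqrt\varepsilon)$. Fix $\varepsilon$ so small that Lemma 3.2 gives $p(b_1,k_0)<1/2$ and $p(b_2,k_0)<1/2$.

Let $k\ge k_0$ be the largest integer such that $p(b):=p(b,k)$ is at least $1/2$ somewhere on $[b_1,b_2]$. Put $\eta=C_\varepsilon m^{-1/2}$ and $\Gamma=C_\varepsilon m^{-2}$. By maximality and (10.1), $p\le1/2+\eta$ on this interval. Also $p<1/2$ at both of its ends.

Choose $b$ in the interval with $p(b)<1/2\le p(b+1)$, and put $s=p(b+1)-p(b)$. By (10.2), the increment of $p$ taken $i$ steps later is at least $s-i\Gamma$. Some later increment in the interval is negative, since $p(b_2)<1/2$. Before that happens, $p$ rises above $p(b)$ by at least $\sum_{i\ge0}(s-i\Gamma)_+\ge s^2/(2\Gamma)$. Thus $s^2/(2\Gamma)\le\eta+s$, and
$$\delta(P)\le2s\le4\Gamma+2\sqrt{2\Gamma\eta}=O(m^{-5/4}).\qquad∎$$

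## 11. Conjectures and open problems

### 11.1. Straight shapes

We do not prove [CPP1, Conj. 12.2], which asks for $\delta(P_\lambda)\le C/\sqrt n$ with no dependence on the shape. Lemma 3.1 and Theorem 1.2 give this rate when $m=O(\sqrt n)$ and when $m=\Omega(n)$. Our bounds are weakest near $m=n^{7/10}$. By Theorem 1.4, the conjectured rate would be optimal.

### 11.2. Skew shapes

Is there $c>0$ such that $\delta(P_{\lambda/\mu})=O(n^{-c})$ for all skew shapes? Theorem 1.3 gives a polynomial rate when $w\le n^{3/10-\varepsilon}$. Ribbons with short rows and columns contain no ruler, and need a different idea.

## 12. Final remarks

**12.1.** In Sections 4–7, an exact enumeration formula enters the ruler and probe estimates only through Lemma 5.2. Section 9 shows that it is needed only for the dependence on $n/m$.

**12.2.** Theorems 1.4 and 1.6 show that the rate depends on arithmetic features of the shape. In a product with a chain, the median gap between two rows passes slowly through many integers. For $(6a+3,a)$, the corresponding quantity $(19+t)/15$ passes through none.
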